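\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,array}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}[teo]{Lemma}
\newtheorem{coro}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\newtheorem{ex}[teo]{Example}

\newcommand{\N}{\mathbb N}

\title{Seeds of numerical semigroups\\ through balanced sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Bras-Amor\'os and Fern\'andez-Gonz\'alez found a rule that produces the seeds of a
numerical semigroup from those of its parent in the semigroup tree. We give a short proof of this
rule. A seed is the larger term in the most balanced decomposition of a non-gap, and the seeds of
every child are obtained by comparing that term, computed in the parent, with the removed
generator. One argument covers all seed orders, and it yields both the classification of the seeds
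of a child and the bitwise formula behind the seeds algorithm.
\end{abstract}

\section*{Introduction}

A \emph{numerical semigroup} is an additive submonoid $\Lambda$ of the non-negative integers
$\N_0$ that misses only finitely many of them. The missing integers are its \emph{gaps}, and their
number is its \emph{genus}. We list the \emph{non-gaps} as
$$0=\lambda_0<\lambda_1<\lambda_2<\cdots$$
and write $k$ for the least positive index such that $\Lambda$ contains every integer from
$\lambda_k$ on. The number $c=\lambda_k$ is the \emph{conductor}. With this convention, $c=k=1$
for $\Lambda=\N_0$.

A non-zero non-gap is a \emph{generator} if it cannot be split into two non-zero non-gaps. The
\emph{children} of $\Lambda$ are the semigroups $\Lambda\setminus\{\sigma\}$ for the generators
$\sigma\geq c$. Starting at $\N_0$ and passing repeatedly to children, one meets every numerical
semigroup exactly once \cite{gaps}. The resulting tree is the usual tool for counting semigroups
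by genus \cite{fibonacci,FH,rgd,unleaved}.

Seeds were introduced in \cite{seeds} in order to move quickly down this tree. The main result of
that paper is the rule giving the seeds of a child in terms of the seeds of its parent. It is
stated there in three parts: Lemma~2.1 for the seed orders which the parent already has, Lemma~2.2
for the new orders, and Lemma~3.1 for the encoding by binary strings (we use the numbering of the
arXiv version). Bras-Amor\'os \cite{revisit} later reworked the theory from an equivalent
definition of seed. Bacher \cite{Bacher} uses a variant of the algorithm that keeps track of the
sums of two non-gaps below the conductor.

In this note we derive the whole rule from one elementary lemma, applied once to the parent and
once to the child. The lemma, proved in Section~\ref{sums}, describes seeds through the most
balanced way of writing a number as a sum of two non-gaps. Such decompositions are already known in
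coding theory, where they define the $\tau$-sequence of a semigroup \cite{tau,survey}.
Section~\ref{children} proves the rule and reads off the classification of seeds in \cite{seeds}.
Section~\ref{strings} reads off the bitwise formula and ends with a comparison with earlier work.
The proofs use no outside results.

\section{Seeds and balanced sums}\label{sums}

Throughout, $\Lambda$ is a numerical semigroup with conductor $c=\lambda_k$, and $\Lambda_i$ is the
semigroup formed by $0$ and the non-gaps larger than $\lambda_i$.

\begin{defi}
Let $0\leq i<k$. Following \cite{seeds}, an integer $x\geq c$ is an \emph{order-$i$ seed} of
$\Lambda$ if $x+\lambda_i$ is a generator of $\Lambda_i$. We call $x+\lambda_i$ the \emph{sum} of
this seed, and we say that it is a \emph{seed sum} of $\Lambda$.
\end{defi}

A seed always comes with its order, so the same integer may count as several seeds, with different
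sums. For $n\in\Lambda$, put
$$\beta(n):=\min\{\,b \;:\; n=a+b,\ \ a,b\in\Lambda,\ \ a\leq b\,\}.$$
Thus $\beta(n)\geq y$ means that $n$ is not a sum of two non-gaps smaller than $y$. Clearly
\begin{equation}\label{half}
\beta(n)\geq\lceil n/2\rceil,\qquad\text{with equality if } n\geq 2c.
\end{equation}

\begin{lema}\label{key}
An integer $n\geq c$ is a seed sum of $\Lambda$ if and only if $n<2c$ and $\beta(n)\geq c$. It is
then the sum of exactly one seed. That seed is $\beta(n)$, and its order $i$ is determined by
$\lambda_i\leq n-c<\lambda_{i+1}$.
\end{lema}

\begin{proof}
Let $n=x+\lambda_i$ with $x\geq c$ and $i<k$. Two numbers adding up to $n$ are both larger than
$\lambda_i$ exactly when they are both smaller than $x$. Hence $x$ is an order-$i$ seed if and only
if $\beta(n)=x$. In that case $\lambda_i\leq n-c<\lambda_{i+1}\leq c$, since
$n-\lambda_{i+1}\geq c$ would split $n$ into the non-zero elements $\lambda_{i+1}$ and
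$n-\lambda_{i+1}$ of $\Lambda_i$.

Conversely, if $n<2c$ and $\beta(n)\geq c$, then $n-\beta(n)$ is a non-gap $\lambda_i<c$, and so
$\beta(n)$ is an order-$i$ seed with sum $n$.
\end{proof}

In particular, the order-$i$ seeds are among the integers $c+j$ with
$0\leq j<\lambda_{i+1}-\lambda_i$. Row $i$ of the \emph{table of seeds} has one bit for each such
$j$, equal to $1$ when $c+j$ is an order-$i$ seed. Joining the rows gives the \emph{string of
seeds} $S(\Lambda)=S_0S_1\cdots S_{c-1}$, where entry $j$ of row $i$ has position $\lambda_i+j$. By
Lemma~\ref{key},
\begin{equation}\label{bits}
S_\ell=1\quad\Longleftrightarrow\quad c+\ell\ \text{ is a seed sum of }\Lambda.
\end{equation}

\begin{ex}\label{ex1}
Take the semigroup $\Lambda=\{0,8,10,11,14,15,16,\dots\}$ of \cite[Example~1.5]{seeds}, for which
$c=14$ and $k=4$. The vertical lines below separate the rows of its table of seeds.
{\small\setlength{\arraycolsep}{4pt}
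$$\begin{array}{c|cccccccc|cc|c|ccc}
n        &14&15&16&17&18&19&20&21&22&23&24&25&26&27\\\hline
\beta(n) &14&15& 8&17&10&11&10&11&11&15&14&14&15&16\\
S_{n-c}  & 1& 1& 0& 1& 0& 0& 0& 0& 0& 1& 1& 1& 1& 1
\end{array}$$}%
For example, $\beta(23)=15$ and $23=15+\lambda_1$, so $15$ is an order-one seed.
\end{ex}

\section{Passing from a semigroup to its children}\label{children}

Let $\sigma=\lambda_s$, with $s\geq k$, be a generator of $\Lambda$, and let
$\tilde\Lambda=\Lambda\setminus\{\sigma\}$. This child has conductor $\sigma+1$, and its elements
below the conductor are $\lambda_0,\dots,\lambda_{s-1}$. The function $\beta$ will always be that
of the parent $\Lambda$.

\begin{teo}\label{main}
An integer $n>\sigma$ is a seed sum of $\tilde\Lambda$ if and only if either
\begin{itemize}
\item[\rm(a)] $n$ is the sum of a seed $x\geq\sigma$ of $\Lambda$, or
\item[\rm(b)] $n\geq 2c$ and $n\in\{2\sigma-1,\,2\sigma,\,2\sigma+1\}$.
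\end{itemize}
\end{teo}

\begin{proof}
The elements of $\tilde\Lambda$ below its conductor are the elements of $\Lambda$ below $\sigma$.
So Lemma~\ref{key}, applied to $\tilde\Lambda$, says that $n$ is a seed sum of $\tilde\Lambda$ if
and only if
\begin{equation}\label{test}
n\leq 2\sigma+1\qquad\text{and}\qquad\beta(n)\geq\sigma.
\end{equation}
For $n<2c$ this is (a), by Lemma~\ref{key} applied to $\Lambda$. For $n\geq 2c$ it is (b),
by~\eqref{half}.
\end{proof}

A seed is determined by its sum, so the theorem gives all the seeds of $\tilde\Lambda$. Sorting
them by order, we obtain Lemmas~2.1 and~2.2 of \cite{seeds}.

\begin{coro}\label{list}
Let $0\leq i<s$ and $x>\sigma$. For $i<k$, the integer $x$ is an order-$i$ seed of $\tilde\Lambda$
precisely in these cases:
\begin{itemize}
\item[\rm(i)] $x$ is an order-$i$ seed of $\Lambda$;
\item[\rm(ii)] $i<k-1$, \ $\sigma$ is an order-$(i+1)$ seed of $\Lambda$, and
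$x=\sigma+\lambda_{i+1}-\lambda_i$;
\item[\rm(iii)] $i=k-1=s-2$ and $x=\sigma+\lambda_k-\lambda_{k-1}$;
\item[\rm(iv)] $i=k-1=s-1$ and
$x\in\{\sigma+\lambda_k-\lambda_{k-1},\ \sigma+\lambda_k-\lambda_{k-1}+1\}$.
\end{itemize}
For $i\geq k$, it is an order-$i$ seed of $\tilde\Lambda$ precisely in these cases:
\begin{itemize}
\item[\rm(v)] $i=s-2$ and $x=\sigma+1$;
\item[\rm(vi)] $i=s-1$ and $x\in\{\sigma+1,\ \sigma+2\}$.
\end{itemize}
No two of the cases hold at the same time.
\end{coro}

\begin{proof}
By Lemma~\ref{key}, the seed of $\tilde\Lambda$ with sum $n$ has order $i$ and value
$x=n-\lambda_i$, where $\lambda_i$ is the largest element of $\tilde\Lambda$ smaller than
$n-\sigma$. We run through the sums in Theorem~\ref{main}.
\begin{itemize}
\item[$\cdot$] If $n$ is the sum of an order-$j$ seed of $\Lambda$ larger than $\sigma$, then
$\lambda_j<n-\sigma\leq n-c<\lambda_{j+1}$. So $i=j$, which gives (i).
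\item[$\cdot$] If $n=\sigma+\lambda_j$, where $\sigma$ is an order-$j$ seed of $\Lambda$ and
$0<j<k$, then $i=j-1$, which gives (ii).
\item[$\cdot$] The sum $2\sigma-1$ occurs in (b) exactly when $s>k$. Then
$n-\sigma=\lambda_{s-1}$, so $i=s-2$ and $x=\sigma+\lambda_{s-1}-\lambda_{s-2}$. This is (iii) for
$s=k+1$ and (v) for $s>k+1$.
\item[$\cdot$] The sums $2\sigma$ and $2\sigma+1$ have $i=s-1$. This is (iv) for $s=k$ and (vi) for
$s>k$.
\end{itemize}
The cases exclude each other because these sums are all different.
\end{proof}

\begin{ex}
Remove $\sigma=15$ from the semigroup in Example~\ref{ex1}. The columns with $n>15$ and
$\beta(n)\geq15$ are $n=17,23,26,27$, and (b) adds $29,30,31$. Counting positions from the new
conductor $16$, we get
$$S(\tilde\Lambda)=0\,1\,0\,0\,0\,0\,0\,1\quad 0\,0\quad 1\quad 1\,0\,1\quad 1\,1.$$
In Corollary~\ref{list}, the sums $17$ and $27$ fall under (i), the sums $23$ and $26$ under (ii),
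the sum $29$ under (iii), and the sums $30$ and $31$ under (vi).
\end{ex}

\section{The descending step on binary strings}\label{strings}

Binary strings are understood to continue with zeros to the right. The shift $\ll r$ deletes the
first $r$ bits, the shift $\gg r$ puts $r$ zeros in front, and $\&$ and $\mid$ denote bitwise
conjunction and disjunction. Suppose that $\Lambda\neq\N_0$, so that $c\geq2$, and put
$\tilde s=s-k=\sigma-c$. Since $\sigma$ is an order-zero seed, Lemma~\ref{key} gives
$\tilde s<\lambda_1\leq c$. Written in terms of strings, Theorem~\ref{main} becomes Lemma~3.1 of
\cite{seeds}.

\begin{coro}\label{formula}
Let $\tilde S$ be the result of clearing in $S(\Lambda)$ the bits at the positions $\lambda_i+j$
with $1\leq i<k$ and $0\leq j<\min(\tilde s,\lambda_{i+1}-\lambda_i)$. Then
$$S(\tilde\Lambda)=\big(\tilde S\ll(\tilde s+1)\big)\;\big|\;\big(111\gg(c+\tilde s-2)\big).$$
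Explicitly, $S(\tilde\Lambda)$ is $\tilde S_{\tilde s+1}\cdots\tilde S_{c-1}$ followed by
$2\tilde s-1$ zeros and $111$ if $\tilde s>0$, and it is $S_1\cdots S_{c-1}\,1\,1$ if $\tilde s=0$.
\end{coro}

\begin{proof}
By \eqref{bits}, position $p$ stands for the integer $\sigma+1+p$, both in $S(\tilde\Lambda)$ and
in the left-shifted string. The clearing removes the seeds $x<\sigma$ of positive order. The shift
removes the sums $n\leq\sigma$, which include those of the seeds $x<\sigma$ of order zero. So the
first operand marks exactly the sums in (a). The second marks $2\sigma-1$, $2\sigma$ and
$2\sigma+1$. These include the sums in (b), and all three satisfy \eqref{test} by \eqref{half}.
This proves the formula.

The explicit form follows because $S(\tilde\Lambda)$ has length $c+\tilde s+1$. For $\tilde s=0$,
the first of the three ones falls on $S_{c-1}$, which is already $1$ since $\beta(2c-1)\geq c$.
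\end{proof}

The algorithm in \cite{seeds} does the clearing with the string of gaps $G$, whose bit $G_\ell$ is
$1$ when $\ell+1$ is a gap. It computes
$$S(\Lambda)\ \&\ (G\gg1)\ \&\ \cdots\ \&\ (G\gg\tilde s).$$
The bit for entry $j$ of row $i$, at position $\ell=\lambda_i+j$, is kept exactly when
$\ell,\ell-1,\dots,\ell-\tilde s+1$ are all gaps, that is, when $j\geq\tilde s$. The outcome
therefore agrees with $\tilde S$ outside the first $\tilde s$ bits, which the shift discards.
Setting the bit $G_{\sigma-1}$ gives the string of gaps of $\tilde\Lambda$, so the descending step
is correct. In our terms, the clearing is the test $\beta(n)\geq\sigma$. This test only becomes
stricter as $\sigma$ grows, which is why the work done for one child can be continued for the next.

\medskip

We close by relating the argument to the closest earlier work.

\begin{itemize}
\item[$\bullet$] \textbf{The original proof.} The notions of seed, table and string, the bound on
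order-$i$ seeds contained in Lemma~\ref{key}, and the statements of Corollaries~\ref{list}
and~\ref{formula} come from \cite{seeds}. The proof there compares generators in the auxiliary
semigroups of the parent and of the child, with one argument for the old orders and another for the
new ones. It then rebuilds the table and converts it into a string. Here both arguments are replaced
by the test~\eqref{test}, which does not mention orders. The six cases of Corollary~\ref{list} only
record the row in which each sum lands, and Corollary~\ref{formula} does not depend on them.

\item[$\bullet$] \textbf{The revised definition of seed.} In \cite{revisit}, as summarized in
\cite[Section~2]{unleaved}, an order-$p$ seed $\lambda_t$ is defined by the condition
$\lambda_t+\lambda_p\neq\lambda_i+\lambda_j$ for all $p<i\leq j<t$. The first step in the proof of
Lemma~\ref{key} is this reformulation. Our comparison with \cite{revisit} rests on its abstract,
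that summary and recollection, rather than on its full text.

\item[$\bullet$] \textbf{Sums of left elements.} Let $L$ be the set of non-gaps below $c$. Bacher
\cite[Section~6.1]{Bacher} maintains $L+L$ along the tree and reads the order-zero seeds from its
complement. The first assertion of Lemma~\ref{key} says that the seed sums of all orders are the
integers in $[c,2c)$ outside $L+L$. We recall a description of this kind from \cite{revisit}, and
we do not claim it as new. To reach the rule from that description alone, one would expand the
sumset of $L\cup[c,\sigma)$ with itself and match the pieces with the seeds to be cleared and with
the final bits. Keeping the value $\beta(n)$ makes this computation unnecessary: the same number
names the seed of the parent and decides which children inherit its sum.

\item[$\bullet$] \textbf{The $\tau$-sequence.} The function $\beta$ is equivalent to the sequence
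$\tau$ of \cite{tau}, through $\beta(\lambda_t)=\lambda_t-\lambda_{\tau_t}$. The way
Lemma~\ref{key} locates the order parallels a computation of $\tau$ in
\cite[Section~2.3.3]{survey}. We have not seen this sequence used to follow seeds along the tree.
\end{itemize}

\end{document}
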